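\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf proof:}}{\qed\\[1em]}
\newcommand{\N}{{\mathbb N}}
\newcommand{\B}{{\mathcal N}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\upharpoonright}
\newcommand{\im}{\operatorname{im}}
\begin{document}

\title{On the Countability of Constructive Quotients of Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an analytic equivalence relation on Baire space. There is a sheaf model of constructive set theory in which $E$ has countably many classes if and only if either $E$ has no perfect set of inequivalent points or every component of the quotient space is open. The first alternative governs the models of LPO, and the second the models of its negation. So, without Countable Choice, the Cauchy reals, the Turing degrees and the isomorphism types of countable graphs can all be countable. An interval together with a sequence converging to it from outside never is.
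\end{abstract}

\section{Introduction}
Which sets are uncountable? More specifically, for which of the familiar uncountable sets can that be established constructively?

For the set of binary sequences there is no difficulty, as Cantor's diagonal argument is constructive as it stands. But most sets of interest do not consist of sequences. They consist of equivalence classes of sequences. A Cauchy real is a class of Cauchy sequences, a Turing degree is a class of oracles, and an isomorphism type is a class of structures on $\N$. To diagonalize against a list of classes one first picks a member of each, and that is Countable Choice. Classically the choice can usually be evaded by using Excluded Middle. With neither principle available, it is not clear what is left.

That this is a real obstacle was shown by Lubarsky \cite{L}. He built a model of IZF with a Cauchy sequence of Cauchy reals that has no Cauchy real as a limit, so that in particular its terms cannot be given representatives simultaneously. Whether choice is needed for uncountability had been asked by Schuster \cite{Sch}, with reference to Bishop's proof \cite{Bi}. Blechschmidt and Hutzler \cite{BlH} showed that it is not needed for the MacNeille reals. Bauer and Hanson \cite{BH} showed that it is needed for the Dedekind reals, by constructing a realizability topos in which those are countable. The Cauchy reals of their topos are uncountable.

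The aim here is to settle the matter for all of the quotients above at once, and for every other analytic quotient of Baire space $\B=\N^\N$. The answer depends on two properties of the equivalence relation $E$, both of them properties in the classical sense. The first is descriptive: $E$ is {\it thin} if there is no perfect set of pairwise inequivalent points. By Silver's theorem, a thin Borel relation has countably many classes, but a thin analytic relation can have $\aleph_1$. The second is topological: are the connected components of the quotient space $\B/E$ open? Each property corresponds to one side of the Limited Principle of Omniscience (LPO), which says that every binary sequence either takes the value 1 or is identically 0.

In what follows, a {\it model} is a non-degenerate Grothendieck topos. There is one result about all models, and there are two constructions.\\

{\bf Theorem \ref{never}}
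{\it If some component of $\B/E$ is not open, then in every model the countability of $\B/E$ implies LPO. If $E$ is not thin, then in every model LPO implies that $\B/E$ is not countable.}\\

{\bf Theorem \ref{connected}}
{\it There is a Heyting-valued model of IZF + $\neg$LPO in which $\B/E$ is countable, simultaneously for all analytic $E$ whose quotient spaces have open components.}\\

{\bf Theorem \ref{thin}}
{\it For every thin analytic $E$ there is a model of LPO in which $\B/E$ is countable.}\\

Put together, these give the classification.\\

{\bf Main Theorem}
{\it Let $E$ be an analytic equivalence relation on $\B$. Then $\B/E$ is countable in some model of LPO iff $E$ is thin, and in some model of $\neg$LPO iff all components of the space $\B/E$ are open. If neither condition is met, then ``$\B/E$ is not countable'' holds in every model.}\\

The four cases are laid out below, each with an example.

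\begin{center}
\begin{tabular}{c|c|c}
 & $E$ is thin & $E$ is not thin\\
\hline
all components & can be countable, with & can be countable,\\
are open & LPO or with $\neg$LPO & but only with $\neg$LPO\\
 & ($\N$) & (the Cauchy reals)\\
\hline
some component & can be countable, & is never countable\\
is not open & but only with LPO & \\
 & (a convergent sequence) & (Cantor space)
\end{tabular}
\end{center}

Here are some consequences. The Cauchy points of a Polish space $X$ can be countable iff $X$ is countable or has open components. Thus $[0,1]$ can be countable, and so can $\{1\}\cup\{1+1/n \mid n\geq 1\}$, while their union cannot. Any quotient with a dense class is connected. So IZF does not prove that there are uncountably many Turing degrees, or cosets of ${\mathbb Q}$ in the Cauchy reals, or isomorphism types of graphs on $\N$ (where the dense class is that of the random graph). On the other side, call two linear orders on $\N$ equivalent if they are isomorphic or both ill-founded. This relation is thin and has $\aleph_1$ classes, and its quotient can be countable even with LPO.

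The meta-theory is ZFC, and $V$ is its universe. Every Grothendieck topos interprets IZF \cite{F}. Nothing would change if only Heyting-valued models \cite{G} were admitted. The reason is that every Grothendieck topos is covered by a localic one via a connected and locally connected geometric morphism \cite{JM}, and the inverse image of such a morphism is faithful and preserves function spaces and first-order logic (\cite{J}, C3.3).

As for the methods, the first construction has two steps. One is a topological model, in which functions are continuous for the reasons found by Scott \cite{Sc} and Fourman and Hyland \cite{FH}. The other is the locale of surjections of Joyal and Tierney (\cite{JT}, V.3), a constructive form of the L\'evy collapse. What has to be shown is that collapsing a connected set adds no sequences of integers. The second construction cannot avoid adding sequences. It is arranged so that the new ones are Cohen over the old, and then exploits the familiar fact that Cohen reals give a thin relation no new classes. It is built from Borel maps; for toposes of that general kind see \cite{HLS}. For the semantics of sites we follow \cite{MM}.

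\section{Quotients inside a model}

A set is {\it countable} if it is the range of a function on $\N$. (All sets for which the question arises will be inhabited.)

A tree on $\N^k$ in $V$ can be read in any model as a constant, and therefore decidable, set. A {\it closed condition} on $x_1,\ldots,x_k\in\B$ is the assertion that they form a branch through such a tree. An analytic equivalence relation $E$ comes with a closed condition $F$, given by a tree $T$, such that in $V$
\[ x \mathrel{E} y \iff \exists t\in\B\; F(x,y,t). \]

\begin{definition}
In a model, $\B/E$ is the quotient of that model's $\B$ by the equivalence relation generated by $\exists t\,F(x,y,t)$. The class of $x$ is $[x]$.
\end{definition}

This depends on $T$, but the theorems hold for every choice of $T$. Thinness and the topology of $\B/E$ always refer to $V$. A set is {\it invariant} if it is a union of classes, and a function is invariant if it is constant on classes.

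Polish spaces fit in as follows. Fix a countable dense subset of $X$, and consider the sequences $(d_n)$ from it in which $d_n$ and $d_{n+1}$ are at distance at most $2^{-n}$. These are a retract of $\B$: follow a given sequence until it first breaks the rule, and from then on repeat the last legal term. Having the same limit is a closed condition, and in any model the quotient is the set of Cauchy points of $X$. For $X={\mathbb R}$ that is the usual set of Cauchy reals with moduli. In $V$ the quotient topology is that of $X$, since every convergent sequence in $X$ lifts to a convergent sequence in $\B$. An analytic relation on $X$ is handled by pulling it back to $\B$.

In any model, $\N$ is the coproduct of its standard elements. So whatever holds there of each standard $n$ holds of all $n$. This yields all the absoluteness we need.

\begin{lemma}\label{transfer}
The following are true of every model.
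\begin{enumerate}
\item If a tree $S$ has no infinite branch in $V$, then $\forall x\,\exists n\;\; x\res n\notin S$.
\item Every continuous function on $\B$ in $V$, with values in $\N$ or $\B$, extends canonically to the model's $\B$.
\item If $\varphi$ and $\psi$ are closed conditions and $\varphi$ implies $\psi$ in $V$, then $\varphi$ implies $\psi$ in the model.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We show that the model satisfies ``every $x$ extending $s$ leaves $S$''. This is trivial for $s\notin S$. It holds for $s$ if it holds for each $s\cat i$. So it holds for all $s$, by induction on $S$ in $V$.

2. Apply 1 to the tree of finite sequences that do not determine the $j^{th}$ value of the function.

3. Fix $n$. Consider the tree of finite approximations which are in the tree of $\varphi$ and which, if they have length at least $n$, leave the tree of $\psi$ by level $n$. It has no infinite branch in $V$. By 1, anything in the model that satisfies $\varphi$ leaves this tree, and hence is in the tree of $\psi$ at level $n$.
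\end{proof}

The graph of a function as in 2 is a closed condition, so such functions may be mentioned in 3.

We will also use these classical theorems.
\begin{itemize}
\item {\it Separation} (\cite{K}, 14.14). For an analytic equivalence relation on a standard Borel space, any two disjoint invariant analytic sets are separated by an invariant Borel set.
\item {\it Silver} \cite{Si}. A thin co-analytic equivalence relation on a Polish space has countably many classes.
\item {\it Kuratowski--Ulam and Mycielski} (\cite{K}, 8.41 and 19.1). If an equivalence relation on a non-empty Polish space has the Baire property and all its classes are meager, then there is a Cantor set of pairwise inequivalent points.
\item {\it Jankov--von Neumann} (\cite{K}, 18.1). An analytic relation between Polish spaces is uniformized by a Baire measurable function.
\end{itemize}

\section{Some quotients are never countable}

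\begin{theorem}\label{never}
If some component of $\B/E$ is not open, then in every model the countability of $\B/E$ implies LPO. If $E$ is not thin, then in every model LPO implies that $\B/E$ is not countable.
\end{theorem}

The two halves are the two propositions below. Let $\N_\infty$ be the set of binary sequences with at most one 1. The following may well be folklore.

\begin{lemma}\label{ninfty}
Constructively, if $\N_\infty$ is countable then LPO holds.
\end{lemma}
\begin{proof}
Let $\gamma_0,\gamma_1,\ldots$ enumerate $\N_\infty$. For each $k$ let $m_k$ be the least $m\in[k,2k+1]$ at which $\gamma_0,\ldots,\gamma_k$ are all 0. There is one, as there are $k+2$ candidates and each $\gamma_i$ rules out at most one.

Given a binary sequence $\alpha$, define $\beta\in\N_\infty$ by letting $\beta(m)=1$ iff there is a $k\leq m$ such that the first 1 in $\alpha$ is at $k$ and $m=m_k$. Then $\beta=\gamma_n$ for some $n$. If the first 1 in $\alpha$ were at some $k\geq n$, we would have $\beta(m_k)=1$ and $\gamma_n(m_k)=0$. So either $\alpha$ has a 1 before $n$, or it has none.
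\end{proof}

\begin{proposition}
If some component of $\B/E$ is not open, then in every model $\B/E$ maps onto $\N_\infty$.
\end{proposition}
\begin{proof}
Work first in $V$. Call two points of $\B$ inseparable if every invariant clopen set contains both or neither. Suppose all inseparability classes were open. Then they would be minimal non-empty invariant clopen sets, and their images would be the components of $\B/E$, all open. So there are $z_n\rightarrow z$ and invariant clopen sets $C_n$ with $z_n\in C_n$ and $z\notin C_n$. By passing to a subsequence, assume $z_m\notin C_n$ for $m>n$.

Let $g(x)(n)$ be 1 if $n$ is least with $x\in C_n$, and 0 otherwise. Let $\iota(\alpha)$ be $z_m$ if the first non-zero term of $\alpha$ is at $m$, and $z$ if there is no such term. Both functions are continuous on $\B$. Moreover $g$ takes values in $\N_\infty$, $F(x,y,t)$ implies $g(x)=g(y)$, and $g(\iota(\alpha))=\alpha$ for $\alpha\in\N_\infty$. By Lemma \ref{transfer} all of this stays true in any model, where $g$ therefore induces the desired surjection.
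\end{proof}

\begin{proposition}
If $E$ is not thin, then in every model LPO implies that $\B/E$ maps onto $2^\N$.
\end{proposition}
\begin{proof}
In $V$, let $\iota:\B\rightarrow\B$ be continuous and send distinct binary sequences to inequivalent points. For each $n$, the saturations of $\{\iota(\alpha)\mid\alpha\in2^\N,\ \alpha(n)=1\}$ and $\{\iota(\alpha)\mid\alpha\in2^\N,\ \alpha(n)=0\}$ are disjoint and analytic. By Separation there is an invariant Borel set $B_n$ containing the first and missing the second.

Code $B_n$ by a well-founded tree. Each leaf stands for a basic clopen set. Each other node $s$ has children $s\cat i$ for all $i\in\N$, and stands for the complement of the union of their sets. An {\it evaluation} of the code at $x$ is a function $e$ from the nodes to $\N$ such that:
\begin{itemize}
\item at a leaf, $e$ is 0 if $x$ is in the leaf's set, and 1 if not;
\item at any other node $s$, if $e(s)=0$ then $e(s\cat i)\neq0$ for all $i$, and if $e(s)=i+1$ then $i$ is least with $e(s\cat i)=0$.
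\end{itemize}
This is a closed condition on $x$ and $e$. In $V$, an evaluation at $x$ is 0 at the root iff $x\in B_n$.

In any model, LPO implies that every $x$ has exactly one evaluation. This is by induction on the code in $V$. The evaluations below the children of a node are unique, so no choice is needed to assemble them, and LPO supplies the value at the node itself. Assuming LPO, then, let $h(x)(n)$ be 1 if the evaluation of $B_n$ at $x$ is 0 at the root, and 0 otherwise.

The following are implications between closed conditions, and are true in $V$. If $F(x,y,t)$, and $e$ and $e'$ evaluate $B_n$ at $x$ and $y$, then at the root both are 0 or neither is. If $\alpha\in2^\N$, and $e$ evaluates $B_n$ at $\iota(\alpha)$, then $e$ is 0 at the root iff $\alpha(n)=1$. By Lemma \ref{transfer} they are true in the model. So there $h$ is invariant, and $h(\iota(\alpha))=\alpha$ for all $\alpha\in2^\N$.
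\end{proof}

Since $2^\N$ is constructively not countable, the theorem follows.

\section{Connected quotients can be countable}

\begin{theorem}\label{connected}
There is a Heyting-valued model of IZF + $\neg$LPO in which $\B/E$ is countable, simultaneously for all analytic $E$ whose quotient spaces have open components.
\end{theorem}

Call a set $A$ {\it indecomposable} if it is inhabited and every function from $A$ to $\N$ is constant. The plan is to pass to a model in which connected quotients are indecomposable, and then to collapse them.

\subsection{The Topological Model}

Let $M_0$ be the topological model over Cantor space. An element of $\B$ in $M_0$, over an open set $U$, is a continuous function from $U$ to $\B$. An integer over $U$ is a locally constant function from $U$ to $\N$.

\begin{proposition}\label{indec}
In $V$, let $Z\subseteq\B$ be the preimage of an open component of $\B/E$. Then in $M_0$ the image of $Z$ in $\B/E$ is indecomposable.
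\end{proposition}
\begin{proof}
Notice that $Z$ is clopen, so it makes sense in $M_0$. Let $U$ force that $h$ is an invariant function from $Z$ to $\N$. So $h$ assigns to each continuous $Z$-valued $\alpha$, defined on an open subset of $U$, a locally constant $h(\alpha)$ with the same domain, and $h$ commutes with restriction. Fix $p\in U$.

\underline{Claim}: If $\beta,\alpha_0,\alpha_1,\ldots$ are each defined near $p$, and $\alpha_n(p)\rightarrow\beta(p)$, then $h(\alpha_n)(p)=h(\beta)(p)$ for all large $n$.

To see this, choose pairwise disjoint non-empty clopen sets $U_0,V_0,U_1,V_1,\ldots$ in the domain of $\beta$, not containing $p$ but converging to it. Take $U_n$ so near $p$ that, throughout $U_n$, $\alpha_n$ is defined and within $2^{-n}$ of $\alpha_n(p)$, and $h(\alpha_n)$ has the value it has at $p$. Let $\delta$ be $\alpha_n$ on $U_n$ and $\beta$ elsewhere. Then $\delta$ is continuous, so $h(\delta)$ has some constant value $v$ near $p$. Looking at $U_n$ shows that $h(\alpha_n)(p)=v$ for large $n$. Looking at $V_n$ shows that $h(\beta)(p)=v$. This proves the claim.

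For $z\in Z$ let $H(z)$ be the value at $p$ of $h$ applied to the constant function $z$. The claim, applied to constant functions, says that $H$ is continuous. Also $H$ is invariant, since a witness in $V$ to $z\mathrel{E}z'$ is a witness in $M_0$. As the image of $Z$ is connected, $H$ is constant. Finally, the claim with every $\alpha_n$ equal to $\alpha$, and $\beta$ constantly $\alpha(p)$, gives $h(\alpha)(p)=H(\alpha(p))$. So $h(\alpha)(p)$ does not depend on $\alpha$.
\end{proof}

\subsection{The Collapse}

This subsection is constructive, so that it can be carried out inside $M_0$. Let $A$ be indecomposable, and let $P$ be the set of finite sequences from $A$.

\begin{definition}
A set $U\subseteq P$ is an \underline{ideal} if it is closed under extension and under these rules:
\begin{enumerate}
\item if $p\cat x\in U$ for all $x\in A$, then $p\in U$;
\item if, for some $x\in A$, $p\cat r\cat x\in U$ for all $r\in P$, then $p\in U$.
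\end{enumerate}
\end{definition}

Ideals are closed under arbitrary intersections. If $U$ is an ideal and $U'$ is closed under extension, then the set of $p$ all of whose extensions in $U'$ are in $U$ is easily seen to be an ideal. So the ideals form a complete Heyting algebra, and generating an ideal from a set closed under extension commutes with binary intersection. Because $A$ is inhabited, $\{p\in P\mid\varphi\}$ is an ideal for each proposition $\varphi$. In particular the least ideal is $\emptyset$, so the algebra is not trivial. We write $p\Vdash\varphi$ for $p\in\|\varphi\|$.

\begin{lemma}\label{union}
If $U_v$ ($v\in\N$) are pairwise disjoint ideals, then $\bigcup_vU_v$ is an ideal.
\end{lemma}
\begin{proof}
For rule 1, suppose each $p\cat x$ is in some $U_{v(x)}$. By disjointness $v$ is a function from $A$ to $\N$. Hence it is constant, and $p$ is in the corresponding ideal.

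For rule 2, fix $x$ and suppose each $p\cat r\cat x$ is in some $U_{v(r)}$. Again $v$ is a function. It is constant on $A^m$ for each $m$, as can be seen by changing one coordinate at a time. When $r=\langle x,\ldots,x\rangle$, the sequence $p\cat r\cat x$ extends $p\cat x$, so $v(r)=v(\emptyset)$. Hence $v$ is constant on all of $P$, and $p\in U_{v(\emptyset)}$.
\end{proof}

\begin{proposition}\label{collapse}
In the Heyting-valued extension by the ideals, $A$ is countable and every element of $\B$ is old.
\end{proposition}
\begin{proof}
For $x\in A$ let $\|G(n)=x\|$ be the ideal generated by $\{p\mid p(n)=x\}$. The meet of $\|G(n)=x\|$ and $\|G(n)=y\|$ is contained in $\{p\mid x=y\}$, so $G$ is single-valued. It is total by rule 1 and onto $A$ by rule 2.

Suppose $p\Vdash\xi\in\B$. For each $j$, the ideals $\|\xi\in\B\wedge\xi(j)=v\|$ are pairwise disjoint and their join contains $p$. By Lemma \ref{union}, $p$ is in exactly one of them. Letting $x(j)$ be the corresponding $v$, we get $p\Vdash\xi=x$.
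\end{proof}

\subsection{The Final Proof}

In $V$, let $I$ be the set of all pairs consisting of a tree presenting an analytic equivalence relation, and the preimage $Z$ of an open component of its quotient. For $i\in I$ pick a point of that $Z$. In $M_0$, let $Y_i$ be the image of $Z$ in the quotient, and $y_i\in Y_i$ the class of the chosen point. Let $A$ be the set of those $a\in\prod_{i\in I}Y_i$ such that $a(i)=y_i$ for all $i$ outside some finite set.

Equality on $I$ is decidable, so the coordinates of any $a\in A$ can be altered one at a time, and finitely many such alterations lead to $\langle y_i\rangle_{i\in I}$. By Proposition \ref{indec}, no alteration affects the value of a function from $A$ to $\N$. So $A$ is indecomposable. Also $A$ projects onto each $Y_i$.

Let $M$ be the extension of $M_0$ that collapses $A$. Since localic morphisms compose, $M$ is a Heyting-valued model over $V$. Now suppose all the components of $\B/E$ are open. Their preimages partition $\B$ into countably many clopen sets, and by Lemma \ref{transfer} these cover $\B$ in $M_0$ too. So in $M_0$ there is a surjection from $\N\times A$ onto $\B/E$. In $M$ the old quotient maps onto the new one, because $\B$ has not grown. As $A$ is countable in $M$, so is $\B/E$.

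In particular the Cauchy reals are countable in $M$. They are not thin, so $M\models\neg$LPO by Theorem \ref{never}. This proves Theorem \ref{connected}.

The incompleteness discovered in \cite{L} can be seen in $M$ as well. Let $r_n$ be the coordinate of $G(n)$ in the Cauchy reals, and consider the partial sums of $\sum_n2^{-n}\min(|r_n|,1)$. If their limit were a Cauchy real, some $p$ would force it to be a particular old real $r$. Say $p$ has length $k$, and determines the first $k$ terms to add up to $s$. Extending $p$ so that $r_k=1$ shows that $r\geq s+2^{-k}$. Extending $p$ so that $r_k=r_{k+1}=0$ shows that $r\leq s+2^{-k-1}$, a contradiction.

\section{Thin quotients can be countable}

\begin{theorem}\label{thin}
For every thin analytic $E$ there is a model of LPO in which $\B/E$ is countable.
\end{theorem}

It is enough to make $\B/E$ countable. For we may apply that result to the disjoint sum of $E$ with a presentation of $\N_\infty$, which is still thin. Both summands are then countable, and LPO follows by Lemma \ref{ninfty}.

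The last section's method is of no use here. Under LPO the invariant Borel sets are decidable, and they separate classes, so there are no indecomposable pieces to speak of. Instead, a generic list of classes will be added in such a way that any finitely many of them have representatives, while the rest are visible only through invariant information.

\subsection{Construction of the Model}

For tuples $z,z'\in\B^{<\omega}$, write $z\approx z'$ if they have the same length and are $E$-equivalent coordinate by coordinate.

\begin{definition}
A \underline{condition} is a pair $c=(W,f)$, where $W$ is a non-empty standard Borel space and $f:W\rightarrow\B^k$ is Borel, for some $k=k_c\geq0$. A \underline{morphism} from $d=(W',f')$ to $c$, where $k_d\geq k_c$, is a Borel function $\pi:W'\rightarrow W$ such that $f'(w')\res k_c\approx f(\pi w')$ for all $w'\in W'$.
\end{definition}

Think of $w\in W$ as a parameter, and of $f(w)$ as representing the first $k$ classes on the list. Up to isomorphism there is only a set of conditions. The one with $W$ a singleton and $k=0$ is terminal.

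\begin{definition}
A \underline{point} of $c$ is a pair $(w,z)\in W\times\B^{<\omega}$. It is extended by lengthening $z$. A set of points is \underline{dense} if every point has an extension in it. It is \underline{stable} if it is closed under extension and under replacing $z$ by any $z'\approx z$.

Given $\pi:d\rightarrow c$, a point $(w',z')$ of $d$ \underline{lies over} $(w,z)$ if $\pi w'=w$ and $f'(w')\cat z'\approx f(w)\cat z$. The \underline{image} $\im\pi$ is the set of points of $c$ over which some point of $d$ lies.

A sieve on $c$ \underline{covers} $c$ if it contains countably many morphisms the union of whose images is dense.
\end{definition}

Every point of $d$ lies over some point of $c$. Lying over is preserved by composing morphisms, and by appending the same tuple to both points. Images are non-empty, stable and analytic, and $\im(\pi\sigma)\subseteq\im\pi$.

\begin{lemma}\label{amalgam}
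If the images of $\pi:d\rightarrow c$ and $\sigma:e\rightarrow c$ meet, then there is a condition $b$ with morphisms to $d$ and $e$ that commute over $c$. Moreover the image of $b\rightarrow e$ contains every point of $e$ lying over a point of $\im\pi$.
\end{lemma}
\begin{proof}
Let $d=(W',f')$ and $e=(W'',f'')$. The space of $b$ consists of the triples $(w',w'',t)$ such that $\pi w'=\sigma w''$, and $t$ is a tuple with $F(f'_i(w'),f''_i(w''),t_i)$ for all $i<\min(k_d,k_e)$. This is a Borel set. The function of $b$ gives $f''(w'')$, followed by the coordinates of $f'(w')$ from $k_e$ on, if there are any. The morphisms are the projections.

Suppose $(w'',z'')$ and $(w',z')$ lie over the same point of $c$. Then $f''(w'')\cat z''\approx f'(w')\cat z'$. So there is a $t$ putting $(w',w'',t)$ in the space of $b$, and a point of $b$ with this parameter lies over $(w'',z'')$. In particular the space is not empty.
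\end{proof}

\begin{lemma}
The covering sieves form a Grothendieck topology, and the empty sieve covers nothing.
\end{lemma}
\begin{proof}
The maximal sieve covers because of the identity, and the empty sieve does not because every condition has points. Let the morphisms $\pi_i:d_i\rightarrow c$ witness that some sieve covers $c$.

For stability, let $\sigma:e\rightarrow c$. Every point of $e$ has an extension lying over a point of some $\im\pi_i$. So the morphisms $b_i\rightarrow e$ of Lemma \ref{amalgam} witness that the pullback of the sieve covers $e$.

For transitivity, let the morphisms $\sigma_{ij}$ witness a cover of $d_i$. Extend a given point of $c$ so that a point of some $d_i$ lies over it. Then extend both so that the latter is in some $\im\sigma_{ij}$. The former is now in $\im(\pi_i\sigma_{ij})$.
\end{proof}

The model is the topos of sheaves on this site. It is non-degenerate, and indeed no condition forces $\bot$. A morphism is said to force a statement if its domain forces the restriction of that statement. An integer over $c$ is given by pairwise disjoint sieves, one for each value, whose union covers $c$. An element of $\B$ over $c$ is a sequence of such integers.

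\begin{definition}
A \underline{system} on $c$ is a family of stable Borel sets of points $B_{j,v}$ ($j,v\in\N$) such that, for each $j$, the $B_{j,v}$ are pairwise disjoint and have dense union.
\end{definition}

\begin{lemma}\label{system}
A system on $c$ determines an element $x$ of $\B$ over $c$, such that $\pi$ forces $x(j)=v$ whenever $\im\pi\subseteq B_{j,v}$. For each $j$, these morphisms form a covering sieve.

Suppose three systems are given, determining $x,y,t$. Suppose that whenever a point belongs to a $B_{j,v}$ from each system for every $j<n$, the three resulting sequences of $v$'s form a node of $T$. Then $c\Vdash F(x,y,t)$.
\end{lemma}
\begin{proof}
The sieves $\{\pi\mid\im\pi\subseteq B_{j,v}\}$ are disjoint for distinct $v$, as images are non-empty. Let $B$ be the set of points of $B_{j,v}$ of some fixed length. If $B$ is not empty, it is the space of a condition with function $(w,z)\mapsto f(w)\cat z$. The projection is a morphism to $c$, whose image contains $B$ and is contained in $B_{j,v}$. These countably many morphisms witness that the union of the sieves covers.

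For the last assertion, intersect the $3n$ covering sieves concerned. A morphism in the intersection decides the first $n$ values of $x$, $y$ and $t$. Any point in its image shows that those values form a node of $T$.
\end{proof}

For example, a Borel function $y:W\rightarrow\B$ gives the system $B_{j,v}=\{(w,z)\mid y(w)(j)=v\}$. Call the resulting element $\tilde y$. Its restriction along $\pi$ is the element given by $y\circ\pi$.

\subsection{The Generic List}

Fix $n$. The conditions with $k_c>n$ form a sieve on the terminal condition. It covers, since it contains $(\B^{n+1},{\rm id})$. Over each such $c$ we have the class $[\tilde f_n]$.

These classes are compatible. For let $\pi:(W',f')\rightarrow(W,f)$. Give the space $\{(w',t)\mid F(f'_n(w'),f_n(\pi w'),t)\}$ the function $(w',t)\mapsto f'(w')$. Its projection to $W'$ is onto, and so generates a cover. By Lemma \ref{system}, on this cover $\tilde t$ witnesses the equality of the two classes. Hence the $[\tilde f_n]$ glue to a global element $a_n$ of $\B/E$. The $a_n$ together form a function from $\N$ to $\B/E$ in the model.

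\begin{lemma}\label{listed}
If $c=(W,f)$ and $y:W\rightarrow\B$ is Borel, then $c\Vdash\exists n\;a_n=[\tilde y]$.
\end{lemma}
\begin{proof}
For each $m$, consider the condition with space $W\times\B^m$ and function $(w,z)\mapsto f(w)\cat z\cat y(w)$. It forces $a_{k_c+m}=[\tilde y]$. The image of its projection to $c$ contains an extension of every point of length $m$. So these projections generate a cover.
\end{proof}

That takes care of the classes that depend only on the parameter. An arbitrary element of $\B$ can also depend on the whole of the remaining list. The next lemma, the first of two uses of thinness, shows that it needs only countably much information about each entry.

\begin{lemma}\label{silver}
Let $x$ be an element of $\B$ over $c$. There are a countable set $I$, an invariant Borel surjection $g:\B\rightarrow I$, and stable analytic sets of points $A_{j,v}$ such that:
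\begin{enumerate}
\item for each $j$, $\bigcup_vA_{j,v}$ is dense;
\item if $\pi$ forces $x(j)=v'$ and $\im\pi$ meets $A_{j,v}$, then $v=v'$;
\item if $(w,z)\in A_{j,v}$, $(w,z')\in A_{j,v'}$ and $g\circ z=g\circ z'$, then $v=v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $j$ choose countably many morphisms, each forcing a value for $x(j)$, the union of whose images is dense. Let $A_{j,v}$ be the union of the images of those that force the value $v$. Then 1 is immediate. So is 2, by Lemma \ref{amalgam}, since no condition forces two different values. It follows that for each $j$ the $A_{j,v}$ are pairwise disjoint.

Fix $j$ and a length $l$. On $W\times\B^l$ consider the analytic equivalence relation ``$w=w'$ and $z\approx z'$''. By Separation, the part of $A_{j,v}$ in $W\times\B^l$ is contained in an invariant Borel set that misses $A_{j,v'}$ for all $v'\neq v$. Hence there is an invariant Borel function $\lambda_{j,l}:W\times\B^l\rightarrow\N$ which has the value $v$ on $A_{j,v}$.

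For $y,y'\in\B$, let $y\sim y'$ mean that no value of any $\lambda_{j,l}$ is changed by replacing $y$ with $y'$ in one coordinate of $z$, whatever $w$ and the other coordinates may be. This is a co-analytic equivalence relation. It contains $E$, and so is thin. By Silver's theorem, its set $I$ of classes is countable. Each class is co-analytic, as is its complement, being a countable union of classes. So the classes are Borel. Let $g$ be the quotient map. Changing one coordinate at a time, we see that $\lambda_{j,l}(w,z)$ depends only on $w$ and $g\circ z$, which gives 3.
\end{proof}

\subsection{The Final Proof}

Fix $c=(W,f)$ and an element $x$ of $\B$ over $c$, along with $I$, $g$ and the $A_{j,v}$ from Lemma \ref{silver}. For $s\in I^{<\omega}$ let $N_s$ be the set of its extensions in $I^\N$.

A {\it name} is a family $\nu$ of sets $\nu_{j,v}\subseteq I^{<\omega}$, each closed under extension, such that for each $j$ the $\nu_{j,v}$ are pairwise disjoint and every finite sequence has an extension in one of them. This is a Cohen name for an element of $\B$. It defines a continuous function $\gamma\mapsto\nu[\gamma]$ on a dense $G_\delta$ subset of $I^\N$, where $\nu[\gamma](j)=v$ iff $\gamma$ has an initial segment in $\nu_{j,v}$. By Lemma \ref{silver}, for each $w\in W$ the sets
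\[ D_{j,v}(w)=\{g\circ z\mid(w,z)\in A_{j,v}\} \]
form a name $D(w)$.

\begin{definition}
For $s\in I^{<\omega}$, $y\in\B$ and names $\nu,\mu$, the tuple $(s,\nu,y,\mu)$ is \underline{good} if, whenever an extension of $s$ belongs to $\nu_{j,v_j}\cap\mu_{j,u_j}$ for all $j<n$, the triple $(\langle v_j\rangle_{j<n},\,y\res n,\,\langle u_j\rangle_{j<n})$ is a node of $T$.
\end{definition}

In other words, $s$ Cohen-forces that $\mu$ witnesses the equivalence of $\nu$ with $y$. Being a name and being good are Borel properties. Here is the second use of thinness.

\begin{lemma}\label{cohen}
For every name $\nu$ and every $s_0\in I^{<\omega}$ there is a good tuple $(s,\nu,y,\mu)$ with $s\supseteq s_0$.
\end{lemma}
\begin{proof}
On the part of $N_{s_0}$ where $\nu[\gamma]$ is defined, which is a Polish space, consider the analytic equivalence relation $\nu[\gamma]\mathrel{E}\nu[\gamma']$. A Cantor set of inequivalent points would be mapped by $\nu$ to a Cantor set of $E$-inequivalent points, and there is none. So, by Kuratowski--Ulam and Mycielski, some class is not meager. Hence there are $s\supseteq s_0$ and $y$ such that $\nu[\gamma]\mathrel{E}y$ for comeagerly many $\gamma\in N_s$.

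By Jankov--von Neumann, there is a Baire measurable $t:I^\N\rightarrow\B$ with $F(\nu[\gamma],y,t(\gamma))$ for comeagerly many $\gamma\in N_s$. Let $\mu_{j,u}$ be the set of $r$ such that $t(\gamma)(j)=u$ for comeagerly many $\gamma\in N_r$. This is a name. If $r\supseteq s$ belongs to $\nu_{j,v_j}\cap\mu_{j,u_j}$ for all $j<n$, then any sufficiently generic $\gamma\in N_r$ shows that the triple in question is a node of $T$.
\end{proof}

It remains to choose such tuples as $w$ varies. We do not attempt to do that by a Borel function of $w$. Rather, the choice is made part of the parameter.

\begin{proposition}
$c\Vdash\exists n\;a_n=[x]$.
\end{proposition}
\begin{proof}
For $s\in I^{<\omega}$ let $Q_s$ be the set of all $(w,z,\nu,y,\mu)$ such that
\begin{itemize}
\item $(w,z)$ is a point of $c$ and $g\circ z=s$,
\item $(s,\nu,y,\mu)$ is good, and
\item $\nu_{j,v}\subseteq D_{j,v}(w)$ for all $j$ and $v$.
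\end{itemize}
The last clause is a countable intersection of analytic conditions, so $Q_s$ is analytic. If it is not empty, let $q\mapsto(w_q,z_q,\nu^q,y_q,\mu^q)$ be a Borel surjection from $\B$ onto it. Let $c_s$ be the condition with space $\B$ and function $q\mapsto f(w_q)\cat z_q$. Then $q\mapsto w_q$ is a morphism from $c_s$ to $c$.

These countably many morphisms generate a cover. Indeed, given a point $(w,z_0)$ of $c$, apply Lemma \ref{cohen} to $D(w)$ and $g\circ z_0$, obtaining $s$, $y$ and $\mu$. As $g$ is onto, $z_0$ has an extension $z$ with $g\circ z=s$. Then $(w,z,D(w),y,\mu)\in Q_s$, so $(w,z)$ is in the image of $c_s$. It therefore suffices to show that each $c_s$ forces the statement.

On $c_s$, the sets
\[ B_{j,v}=\{(q,z')\mid s\cat(g\circ z')\in\nu^q_{j,v}\} \]
form a system, because $g$ is invariant, Borel and onto. Let $\tilde\nu$ be the element of $\B$ it determines. Define $\tilde\mu$ likewise, and let $\tilde y$ be given by $q\mapsto y_q$. By goodness and Lemma \ref{system}, $c_s\Vdash F(\tilde\nu,\tilde y,\tilde\mu)$. By Lemma \ref{listed}, $c_s\Vdash\exists n\;a_n=[\tilde y]$. So we are done once we know that $c_s\Vdash x=\tilde\nu$.

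Fix $j$. The morphisms $\sigma$ into $c_s$ which force a value $v'$ for $x(j)$, and whose image is contained in some $B_{j,v}$, form a covering sieve. We show that for any of them $v=v'$. Take $(q,z')\in\im\sigma$. It lies over the point $(w_q,z_q\cat z')$ of $c$, which is thus in the image of the composite morphism to $c$. By extending $z'$ we may assume that this point is in some $A_{j,v''}$. By Lemma \ref{silver}, part 2, $v''=v'$. On the other hand $(q,z')\in B_{j,v}$, so
\[ g\circ(z_q\cat z')=s\cat(g\circ z')\in\nu^q_{j,v}\subseteq D_{j,v}(w_q). \]
By part 3 of the same lemma, $v''=v$.
\end{proof}

Since $c$ and $x$ were arbitrary, $n\mapsto a_n$ is onto $\B/E$. That proves Theorem \ref{thin}, and with it the Main Theorem.

\section{Questions}

Everything here concerns Cauchy points. A Polish space also has Dedekind points, and for them the classification has to be different. The Dedekind points of the Hilbert cube can be countable \cite{BH}. Those of the infinite-dimensional torus cannot, even though it is connected, since any list is avoided by the point whose $n^{th}$ coordinate is antipodal to that of the $n^{th}$ entry. Which continua can have countably many Dedekind points?

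Cantor's theorem has a positive form, that for every list there is an element not on it. The proof of Theorem \ref{never} does not give this form, as it passes through LPO only under the hypothesis that some list is complete. Does the positive form hold of $\B/E$ in every model only when there is a continuous invariant function to $2^\N$ with uncountable range?

The model of Theorem \ref{thin} was tailored to a single $E$. Is there one model in which all thin analytic quotients are countable together? And what happens beyond the analytic relations? There Separation and Silver's theorem can no longer be taken for granted, and presumably omniscience principles stronger than LPO would enter the table.

\end{document}
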